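\documentclass[11pt]{article}
\usepackage{indentfirst,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Tur\'an theorem for disjoint paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tur\'an number $ex(n,H)$ is the largest size of an $H$-free graph on $n$
vertices. Let $F_m$ be a disjoint union of $m$ paths, each on at least three
vertices and at most one of odd order. Yuan and Zhang found $ex(n,F_m)$ for
every $n$, and found the extremal graphs when all the orders are even. In this
paper we give a short proof of both statements. The original proof merges the
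components of an $F_m$-free graph through a system of seven inequalities. We
examine only one component and use the convexity of one quadratic polynomial.
The classical theorems on a single path, on which both proofs rest, are proved
in an appendix.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple, and $e(G)$ is the number of edges of $G$.
We write $G\cup H$ for the disjoint union of two graphs, $m\cdot G$ for $m$
disjoint copies of $G$, $G+H$ for the join, and $\overline G$ for the
complement. The path and the complete graph on $k$ vertices are $P_k$ and $K_k$.

A graph is \emph{$H$-free} if it has no subgraph isomorphic to $H$. The
\emph{Tur\'an number} $ex(n,H)$ is the largest size of an $H$-free graph on $n$
vertices, and $Ex(n,H)$ stands for any such graph of this size, called an
\emph{extremal graph}. For paths, the subject begins with a bound of Erd\H{o}s
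and Gallai from 1959.

\begin{theorem}[\cite{EG}]\label{EG}
For $k\ge3$, a $P_k$-free graph on $n$ vertices has at most $\frac12(k-2)n$
edges.
\end{theorem}

The exact results need some symbols. The brackets are taken from \cite{YZ}.

\begin{definition}
Given $k\ge3$, write $k=2h+2+\eps$ with $\eps\in\{0,1\}$, so that
$h=\lfloor k/2\rfloor-1$. For $n\ge k$, put
\[
[n,k]=e(K_h+\overline K_{n-h})=\sum_{i=1}^{h}(n-i),\qquad
f_{n,k}(x)=\binom{k-1-x}{2}+x(n-k+1+x).
\]
If $k\ge l\ge3$ and $n=k-1+t(l-1)+r$ with $t\ge0$ and $0\le r\le l-2$, put
\[
[n,k,l]=\binom{k-1}{2}+t\binom{l-1}{2}+\binom r2 .
\]
For $0\le n<k-1$, put $[n,k,l]=\binom n2$.
\end{definition}

The letters $h$ and $\eps$ always refer to $k$ in this way. In 1975, Faudree and
Schelp made Theorem~\ref{EG} exact.

\begin{theorem}[\cite{FS}]\label{FS}
For $k\ge3$ and $n\ge0$, we have $ex(n,P_k)=[n,k,k]$. The extremal graphs are
the disjoint unions of copies of $K_{k-1}$ and at most one further component.
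This component is a smaller complete graph or, for even $k$ only, a graph
$K_h+\overline K_{c-h}$ with $c\ge k$ and $c\equiv h$ or $h+1\pmod{k-1}$.
\end{theorem}

In particular,
\begin{equation}\label{bracket}
[n,k,l]=\binom{k-1}{2}+ex(n-k+1,P_l)\qquad\text{for }n\ge k-1.
\end{equation}
Kopylov solved the problem for connected graphs in 1977, and Balister,
Gy\H{o}ri, Lehel and Schelp described the cases of equality in 2008. We need the
following part of their results.

\begin{theorem}[\cite{BGLS,Ko}]\label{Ko}
A connected $P_k$-free graph $G$ on $n\ge k\ge4$ vertices satisfies
\[
e(G)\le\max\{f_{n,k}(1),f_{n,k}(h)\}.
\]
If $e(G)=f_{n,k}(h)>f_{n,k}(1)$, then $G$ is the graph
$H_{n,k}=K_h+(K_{1+\eps}\cup\overline K_{n-h-1-\eps})$.
\end{theorem}

Now let $F_j=P_{k_1}\cup\dots\cup P_{k_j}$ and $s_j=k_1+\dots+k_j$ for
$1\le j\le m$. For large $n$, the number $ex(n,F_m)$ was found by Bushaw and
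Kettle \cite{BK} when the paths have equal orders, and by Lidick\'y, Liu and
Palmer \cite{LLP} in general. Yuan and Zhang then obtained the following result
for all $n$. The purpose of this paper is to prove it more simply.

\begin{theorem}[\cite{YZ}]\label{main}
Suppose that $k_1\ge\dots\ge k_m\ge3$, that at most one $k_i$ is odd, and that
$n\ge k=s_m$. Then
\[
ex(n,F_m)=\max\bigl\{[n,s_1,k_1],\,[n,s_2,k_2],\,\dots,\,[n,s_m,k_m],\,[n,k]\bigr\}.
\]
If every $k_i$ is even, the extremal graphs are exactly those among
\begin{equation}\label{list}
Ex(n,P_{k_1}),\qquad
K_{s_j-1}\cup Ex(n-s_j+1,P_{k_j})\ \ (2\le j\le m),\qquad
K_h+\overline K_{n-h}
\end{equation}
whose size equals this maximum.
\end{theorem}

Later work treats generalized Tur\'an numbers of even linear forests \cite{CYYZ}
and the union of two odd paths \cite{DNYZ}, but the only proof of
Theorem~\ref{main} known to us is that of \cite{YZ}. It fixes a copy of
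$F_{m-1}$, bounds every component meeting this copy by a maximum of two terms,
and merges these bounds one at a time. Each combination of terms needs its own
inequality. In all, it uses seven numerical observations, three lemmas and an
induction on $m$.

Our main point is that no merging is needed. We apply Theorem~\ref{Ko} only to
the component holding the largest part of $F_{m-1}$. If another component also
holds a part, then Theorem~\ref{EG} is good enough for the whole remainder of
the graph. The total is less than $f_{n,k}(y)$ for some $0<y<h$, and convexity
rules the graph out. This is Lemma~\ref{split}, the new step.

The constructions \eqref{list}, the idea of fixing a copy of $F_{m-1}$, and
property \eqref{load} below come from \cite{YZ}. Observation~\ref{dense} and
Lemma~\ref{single} are a shortened form of the treatment of connected graphs and
of two paths in that paper. The convexity of $f_{n,k}$ was already used by
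Kopylov \cite{Ko}. No result of \cite{YZ} is assumed.

Section 2 contains two observations and two lemmas. Section 3 deduces
Theorem~\ref{main} and a corollary, and Section 4 comments on the parity
condition. Theorems~\ref{EG}, \ref{FS} and \ref{Ko} are quoted without proof in
\cite{YZ}. We prove them in Appendix A, which a reader who knows them can skip.

\section{Two Observations and Two Lemmas}

\subsection{Two Observations}

\begin{observation}\label{convex}
We have $f_{n,k}(0)=\binom{k-1}{2}$ and $f_{n,k}(h)=[n,k]+\eps$. For $0<x<h$,
the value $f_{n,k}(x)$ is strictly less than the larger of these two numbers.
\end{observation}

\begin{proof}
The two values follow by substitution. The polynomial $f_{n,k}$ is quadratic
with leading coefficient $3/2$, so it is strictly convex.
\end{proof}

\begin{observation}\label{dense}
Let $C$ be a connected $P_k$-free graph on $c\ge k\ge6$ vertices with
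$e(C)\ge\binom{k-1}{2}$. Then $e(C)\le[c,k]+\eps$, with equality only if
$C=H_{c,k}$.
\end{observation}

\begin{proof}
Write $f=f_{c,k}$. By Theorem~\ref{Ko}, $f(0)\le e(C)\le\max\{f(1),f(h)\}$. If
$f(1)\ge f(h)$, then also $f(1)\ge f(0)$, which contradicts
Observation~\ref{convex} because $h\ge2$. So $f(1)<f(h)$, and both assertions
follow from Theorem~\ref{Ko}.
\end{proof}

\subsection{Two Lemmas}

In this subsection $k_1,\dots,k_m$, $k$ and $n$ are as in Theorem~\ref{main},
$m\ge2$ and $l=k_m$. Let $G$ be an $F_m$-free graph on $n$ vertices that
contains a copy $F'$ of $F_{m-1}$. Thus $F'$ has $k-l$ vertices, and
\begin{equation}\label{load}
\text{a component of $G$ containing exactly $w\ge0$ vertices of $F'$ is
$P_{w+l}$-free.}
\end{equation}
Indeed, a $P_{w+l}$ in that component could be cut into a $P_l$ and copies of
the paths of $F'$ lying there. With the other paths of $F'$, these would form
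$F_m$.

\begin{lemma}\label{split}
If $F'$ meets at least two components of $G$, then
$e(G)<\max\bigl\{\binom{k-1}{2},[n,k]\bigr\}$.
\end{lemma}

\begin{proof}
Count the vertices of $F'$ in each component, and let $a\ge b$ be the two
largest counts. Then $b\ge l$ and $a+b+l\le k$. Let $C$ be a component with
count $a$, let $c\ge a$ be its order, and put $q=\lceil(a+l)/2\rceil$. Note that
$q\le a$ and $q\le\lceil(k-3)/2\rceil=h$.

By \eqref{load}, $C$ is $P_{a+l}$-free. Hence there are integers $x$ and $r$
with
\[
e(C)\le\binom r2+x(c-r),\qquad 0\le x<q\le r\le c,\qquad r+x\le a+l-1.
\]
If $c<a+l$, take $x=0$ and $r=c$. Otherwise Theorem~\ref{Ko} supplies
$x\in\{1,\lfloor(a+l)/2\rfloor-1\}$ and $r=a+l-1-x$.

Put $y=\max\{x,\lceil(b+l)/2\rceil-1\}$. By \eqref{load}, $G-C$ is
$P_{b+l}$-free, so it has at most $y(n-c)$ edges by Theorem~\ref{EG}. Therefore
\begin{equation}\label{ry}
e(G)\le\binom r2+y(n-r).
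\end{equation}
Since $b\le a$, we have $0<y<q\le\min\{r,h\}$. Since $l\le b$, we have
$y\le x+b-1$, and so
\[
r+y\le a+b+l-2\le k-2 .
\]
Replacing $r$ by $r+1$ increases the right side of \eqref{ry} by $r-y\ge1$.
Raising $r$ to $k-1-y$ takes at least one such step, so
$e(G)\le f_{n,k}(y)-1$. As $0<y<h$ and $\eps\le1$, Observation~\ref{convex}
finishes the proof.
\end{proof}

\begin{lemma}\label{single}
If $F'$ lies in one component of $G$, then $e(G)\le\max\{[n,k,l],[n,k]\}$. For
even $k$, equality implies that $G$ is $K_{k-1}\cup Ex(n-k+1,P_l)$ or
$K_h+\overline K_{n-h}$.
\end{lemma}

\begin{proof}
Let $C$ be that component, and let $c\ge k-l\ge l$ be its order. By
\eqref{load}, $C$ is $P_k$-free and $G-C$ is $P_l$-free.

\textbf{Case 1.} $c\le k-1$. Here $e(G)\le g(c)$, where
$g(i)=\binom i2+ex(n-i,P_l)$. By Theorem~\ref{EG}, every nonempty $P_l$-free
graph has a vertex of degree at most $l-2$. Deleting such a vertex shows that
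\begin{equation}\label{mono}
g(i+1)-g(i)\ge i-(l-2)>0\qquad\text{for }l-1\le i<n.
\end{equation}
So $e(G)\le g(k-1)=[n,k,l]$ by \eqref{bracket}. Equality requires that
$C=K_{k-1}$ and that $G-C$ is extremal for $P_l$.

\textbf{Case 2.} $c\ge k$ and $e(C)<\binom{k-1}{2}$. Since
$e(G-C)\le ex(n-k+1,P_l)$, identity \eqref{bracket} gives $e(G)<[n,k,l]$.

\textbf{Case 3.} $c\ge k$ and $e(C)\ge\binom{k-1}{2}$. We first check that
$H_{c,k}$ contains $F_m$ when $k$ is odd. Choose an even $k_i$. Build $P_{k_i}$
by starting with the edge outside $K_h$ and then alternating between $K_h$ and
the outside. Build a disjoint $P_{k-k_i}$ by alternating, with both ends outside
$K_h$. This is possible because the two paths use
$(k_i-2)/2+(k-k_i-1)/2=h$ vertices of $K_h$ and $k-h\le c-h$ other vertices.
Their union contains $F_m$.

So $C\ne H_{c,k}$ if $k$ is odd, and Observation~\ref{dense} gives
$e(C)\le[c,k]$ for either parity. By Theorem~\ref{EG} and $(l-2)/2<h$,
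\[
e(G)\le[c,k]+\tfrac12(l-2)(n-c)\le[c,k]+h(n-c)=[n,k].
\]
Equality requires $c=n$ and, for even $k$, that
$G=H_{n,k}=K_h+\overline K_{n-h}$.
\end{proof}

\section{Proof of Theorem~\ref{main} and a Corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the stated maximum. By Theorem~\ref{FS} and \eqref{bracket}, its
terms are the sizes of the graphs \eqref{list}. These graphs are $F_m$-free. The
first has no $P_{k_1}$. In a graph of the second kind, every path of $F_j$ would
have to lie in $K_{s_j-1}$, which is too small. The last has no matching of size
$h+1$, while $F_m$ has one of size $\sum_i\lfloor k_i/2\rfloor=h+1$. Hence
$ex(n,F_m)\ge M$.

Now let $G$ be an extremal graph, so that $e(G)\ge M$. Let $j$ be the least
index for which $G$ is $F_j$-free. If $j=1$, Theorem~\ref{FS} gives
$e(G)\le[n,k_1,k_1]\le M$. So $e(G)=M$ and $G$ is extremal for $P_{k_1}$.

If $j\ge2$, then $G$ contains $F_{j-1}$. Lemmas~\ref{split} and \ref{single},
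applied to $F_j$, give
\[
e(G)\le\max\{[n,s_j,k_j],[n,s_j]\}\le M,
\]
because $[n,s_j]\le[n,k]$, with strict inequality for $j<m$. So again $e(G)=M$,
and equality holds throughout. The bound in Lemma~\ref{split} is strict, so we
are in the situation of Lemma~\ref{single}. If every $k_i$ is even, then $G$ is
$K_{s_j-1}\cup Ex(n-s_j+1,P_{k_j})$ or $K_{s_j/2-1}+\overline K_{n-s_j/2+1}$.
The latter graph has $[n,s_j]$ edges, so it can occur only for $j=m$.
\end{proof}

Bushaw and Kettle \cite{BK} conjectured that their formula for
$ex(n,m\cdot P_l)$ holds as soon as $n$ exceeds a constant multiple of $ml$. As
Yuan and Zhang pointed out, Theorem~\ref{main} confirms this for even $l$. Here
is an explicit form.

\begin{corollary}
If $l\ge4$ is even, $m\ge2$ and $n\ge\frac32ml-2$, then
$ex(n,m\cdot P_l)=[n,ml]$.
\end{corollary}

\begin{proof}
Let $k=ml=2h+2$ and $u=n-k+1$, so that $u\ge h$ and $l\le h+1$. By
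\eqref{bracket} and \eqref{mono}, $[n,jl,l]\le[n,k,l]$ for $j\le m$. Also
$[n,k]=\binom{k-1}{2}+hu-\binom{h+1}{2}$. So \eqref{bracket} and
Theorem~\ref{EG} give
\[
[n,k]-[n,k,l]\ge hu-\binom{h+1}{2}-\frac{(h-1)u}{2}=\frac{(h+1)(u-h)}{2}\ge0.
\]
Now apply Theorem~\ref{main}.
\end{proof}

\section{Conclusion}

The parity condition was used only in Case 3 of Lemma~\ref{single} and in
showing that $K_h+\overline K_{n-h}$ is $F_m$-free. With two or more odd paths,
this graph contains $F_m$. Lemma~\ref{split} remains true, but it then compares
$e(G)$ with a number that is too large. Yuan and Zhang \cite{YZ} conjectured a
formula that covers this situation, and Dong, Ning, Yuan and Zhang \cite{DNYZ}
completed the case $m=2$. The present argument does not settle that conjecture.

\appendix
\section{Proofs of the single-path theorems}

We claim no novelty for the methods here. The bound in Theorem~\ref{Ko} is proved
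by Kopylov's disintegration argument \cite{Ko} (see also \cite{Luo}), with the
required P\'osa-type lemma written out. The case of equality uses the standard
argument on successors along a cycle.

\begin{proof}[Proof of Theorem~\ref{Ko}]
Write $f=f_{n,k}$. To prove the bound, we may add edges until any further edge
would create a $P_k$. Since $G$ is connected and $n\ge k$, every cycle of $G$
has at most $k-2$ vertices. Let $G_d$ be what remains of $G$ after repeatedly
deleting vertices of degree less than $d$. It contains every subgraph of minimum
degree at least $d$.

\medskip
\textbf{Claim.} \emph{If $\alpha,\beta\ge2$ and $\alpha+\beta\ge k-1$, then any
two distinct vertices, one in $G_\alpha$ and one in $G_\beta$, are adjacent.}
\medskip

Suppose not. Adding the missing edge creates a $P_k$. So $G$ has disjoint paths
$P$ and $Q$, with at least $k$ vertices in total, such that $P$ starts in
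$G_\alpha$ and $Q$ ends in $G_\beta$. Choose such paths with as many vertices as
possible. Then the first vertex $u$ of $P$ has at least $\alpha$ neighbours on
$P\cup Q$, and the last vertex $v$ of $Q$ has at least $\beta$.

Suppose that $u$ has no neighbour on $Q$ and $v$ has none on $P$. Then $G$ has
disjoint cycles with at least $\alpha+1$ and $\beta+1$ vertices. Linking them by
a shortest path gives a path on more than $k$ vertices, a contradiction.

Otherwise, add a new vertex $z$ adjacent to every vertex of $G$, and write the
path $PzQ$ as $w_0w_1\dots w_p$, where $w_0=u$, $w_p=v$ and $p\ge k$. There are
$i<j$ such that $vw_i$ and $uw_j$ are edges, since $z$ can serve as one of
$w_i,w_j$. Among all such pairs, take one with $j-i$ least, and consider the
cycle
\[
w_0w_1\dots w_i\,w_pw_{p-1}\dots w_j\,w_0 .
\]
If $j=i+1$, it has $p+1$ vertices. If $j>i+1$, then no neighbour of $u$ or $v$
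lies strictly between $w_i$ and $w_j$, and no neighbour of $v$ immediately
precedes a neighbour of $u$ on the path. So the cycle contains the following
distinct vertices: $v$, at least $\beta+1$ neighbours of $v$, and the
predecessors of at least $\alpha$ neighbours of $u$ other than $w_j$. Here $z$
counts as a neighbour of both $u$ and $v$. In either case the cycle has at least
$k+1$ vertices, and deleting $z$ leaves a $P_k$ in $G$. This proves the Claim.

\medskip
Next we find $x$ with $1\le x\le h$ such that $G$ can be reduced to $k-1-x$
vertices by repeatedly deleting a vertex of degree at most $x$. If $G_{h+1}$ is
empty, take $x=h$. Otherwise, by the Claim, $G_{h+1}$ is a complete graph $K$,
and its order $r$ satisfies $h+2\le r\le k-2$. Take $x=k-1-r$, so that
$1\le x\le h$. By the Claim with $\alpha=r-1$ and $\beta=x+1$, a vertex of
$G_{x+1}$ outside $K$ would be adjacent to all of $K$, and would therefore lie
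in $G_{h+1}$. So $G_{x+1}=K$, as required. Counting edges and using convexity,
we get
\[
e(G)\le f(x)\le\max\{f(1),f(h)\}.
\]

Now suppose that $e(G)=f(h)>f(1)$. By the bound just proved, no edge was added
at the start. Also $h\ge2$, and $x=h$ by convexity. So the vertices have an
order $v_1,\dots,v_n$ in which the first $h+1+\eps$ form a clique and each later
vertex has exactly $h$ earlier neighbours. Let $t$ be largest such that
$\{v_1,\dots,v_t\}$ is the vertex set of a cycle $Z$. Then
$h+1+\eps\le t\le k-2$. Let $A$ be the set of the $h$ neighbours of $u=v_{t+1}$
on $Z$, and let $A^+$ and $A^-$ be the sets of their successors and predecessors
on $Z$.

By the choice of $t$, no two vertices of $A$ are consecutive on $Z$, so
$t\ge2h$. Also $A^+$ is independent: given an edge $a^+b^+$ with $a,b\in A$, we
could replace $aa^+$ and $bb^+$ in $Z$ by $a^+b^+$ and the path $aub$. Likewise
$A^-$ is independent. If $t=2h$, then $V(Z)=A\cup A^+$ contains no clique of
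order $h+2$, so $\eps=0$. Thus $t=2h+\eps=k-2$ in all cases. So $Z-A$ consists
of $h$ arcs, each a single vertex, except for one arc with two vertices when
$\eps=1$. It follows that $V(Z)\setminus A=A^+\cup A^-$, and that this set spans
exactly $\eps$ edges of $G$.

Suppose that some $v_i$ with $i>t+1$ has an earlier neighbour $w\notin A$, and
take the least such $i$. If $w$ is not on $Z$, then $w$ is adjacent to all of
$A$, and the edge $v_iw$ extends to a path running round $Z$. If $w$ is on $Z$,
then $v_iw$ extends to a path that runs round $Z$ to a vertex of $A$ next to $w$
and ends at $u$. Either path has $t+2=k$ vertices, a contradiction. Hence $G-A$
has only $\eps$ edges. So $G$ is a subgraph of $H_{n,k}$, and the two graphs
have the same size.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{EG} and \ref{FS}]
Put $d(n)=r(k-1-r)$, where $r$ is the remainder of $n$ modulo $k-1$. Then
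\[
2[n,k,k]=(k-2)n-d(n),
\]
so Theorem~\ref{EG} follows from Theorem~\ref{FS}. If $n_1$ and $n_2$ have
remainders $r_1$ and $r_2$, then $d(n_1)+d(n_2)-d(n_1+n_2)$ equals $2r_1r_2$
when $r_1+r_2\le k-1$, and $2(k-1-r_1)(k-1-r_2)$ otherwise. Hence
\begin{equation}\label{super}
[n_1,k,k]+[n_2,k,k]\le[n_1+n_2,k,k],\quad\text{with equality exactly when }
r_1r_2=0 .
\end{equation}

Let $C$ be a connected $P_k$-free graph of order $c$. If $c<k$, then
$e(C)\le\binom c2=[c,k,k]$, with equality exactly for $K_c$. Let $c\ge k$, which
forces $k\ge4$. Since $d(c)\le(h+\eps)(h+1)$,
\[
2[c,k,k]\ge2[c,k]+\eps(c-h-1)\ge2[c,k]+3\eps .
\]
So $[c,k]+\eps\le[c,k,k]$, with equality exactly when $\eps=0$ and $c\equiv h$
or $h+1\pmod{k-1}$.

If $e(C)<\binom{k-1}{2}$, then $e(C)<[c,k,k]$. Otherwise $e(C)\le[c,k]+\eps$,
and for even $k$ equality forces $C=K_h+\overline K_{c-h}$. For $k\ge6$ this is
Observation~\ref{dense}, which rests only on Theorem~\ref{Ko} and convexity. For
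$k=4,5$ the bound is Theorem~\ref{Ko} with $h=1$, and for $k=4$ the graph $C$ is
a star.

Thus $e(C)\le[c,k,k]$, with equality exactly for the components listed in
Theorem~\ref{FS}. These are $P_k$-free, since a path in $K_h+\overline K_{c-h}$
has at most $2h+1$ vertices. Summing over components with \eqref{super} completes
the proof.
\end{proof}

\end{document}
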